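# Deterministic Anti-Thermalization in Multiparticle Quantum Plasmonics: Limits and Protocols

Claude

*Autonomous unpublished manuscript*

## Abstract

Plasmonic scattering can lower the second-order coherence of thermal light from $g^{(2)}=2$ to $3/2$. Subtracting $L$ plasmons lowers it to $(L+2)/(L+1)$, with a probability that falls exponentially in $L$. In this work, we determine how far these effects can be taken by any passive linear network with arbitrary detectors and feedback. The first study gives the exact optimum of every degree of coherence $g^{(k)}$, for every thermal source and success probability. The second study shows that $K$ thermal modes of occupation $\bar n$ can be converted, with unit probability, into one mode with $g^{(2)}=1+O(1/K)$. This rate is optimal. For large $K$, the greatest fraction of the light that can reach that mode is exactly $1-\ln(1+\bar n)/\bar n$. Photon counters alone achieve the same rate at a positive efficiency, and for bright sources they approach the optimal trade-off between efficiency and noise.

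# Chapter 1. Introduction

Since the work of Glauber and Sudarshan, sources of light have been classified by their fluctuations [1]. Quantum plasmonics seeks to control these fluctuations at the nanoscale, and Hong's dissertation develops two methods for thermal fields [2]. Scattering in a double slit reaches $g^{(2)}=3/2$ without post-selection. Conditional subtraction comes closer to the coherent value and improves sensing and imaging, but it rarely succeeds. For the lossy sensor of Ref. [2], $g^{(2)}=1.25$ is reached with an estimated probability of about $10^{-6}$. More recently, fixed plasmonic structures have been used to sort light by its statistics [3].

Subtraction has been demonstrated with up to ten photons [4]. Katamadze and colleagues analyzed its multimode form, in which a subtracted photon acts like an additional thermal mode [5]. These results concern particular measurements and leave open whether a different detector could do better.

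Feedback offers a way to avoid post-selection. Photonic Maxwell demons route thermal beams according to a detection event [6]. With two beams, Hloušek and colleagues obtained a deterministic reduction of $g^{(2)}$ and a gain in occupation of about 16% [7]. Opatrný, Misra and Kurizki showed how to extract work from a thermal mode by measuring a small part of it [8]. Sokolov has raised the broader problem of a demon that turns thermal light into a laser-like wave [9]. Without measurement, passive linear optics cannot make any mode brighter than the brightest input [10,11].

Here we optimize over all such linear protocols. Chapter 2 defines them. Chapter 3 gives the exact limits on the statistics. Chapter 4 gives the limit on brightness and two deterministic protocols. All results are theoretical, and their derivations are in the appendices.

# Chapter 2. Fundamentals of adaptive plasmonic networks

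In this chapter, we specify the sources, operations and observables used below.

## 2.1 Thermal sources

A thermal field in $K$ modes is a mixture of coherent states $|\alpha\rangle$, $\alpha\in\mathbb C^K$, with

$$P(\alpha)=\frac{e^{-\alpha^\dagger\Gamma^{-1}\alpha}}{\pi^K\det\Gamma}.\tag{2.1}$$

The eigenvalues $n_1\ge\dots\ge n_K>0$ of $\Gamma$ are the mean occupations of its independent modes. The total photon number is $N$, with mean $\bar N=\operatorname{Tr}\Gamma$.

## 2.2 Networks, detectors and feedback

A protocol has a bounded number of rounds. In each round, a passive linear network acts on the light still in the device. It may contain slits, plasmonic guides, beam splitters and absorbers, with vacuum in all unused ports. Some modes are then absorbed by a detector, which performs an arbitrary quantum measurement. A detector may contain a local oscillator, but it sends no light into the network.

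All settings may depend on earlier outcomes. A last network selects $d\le K$ output modes, counting polarization and all other degrees of freedom. The run is accepted or rejected according to the record $r$ of outcomes. The protocol is *deterministic* if every run is accepted.

Passive networks map coherent states to products of coherent states. Hence, for a given record, the output is $|C\alpha\rangle$ and

$$p(r|\alpha)=\langle M\alpha|\hat E|M\alpha\rangle,\qquad M^\dagger M+C^\dagger C\le 1.\tag{2.2}$$

Here $M$ maps the input to all detected modes, and $\hat E\ge0$ is the tensor product of the measurement effects. All three of $M$, $C$ and $\hat E$ depend on $r$. For continuous outcomes, $\hat E$ is a bounded operator density.

We denote by $L$ the number of photons absorbed by the detectors. It is $N$ minus the number left in all undetected modes, including loss modes. Since the source commutes with the total photon number, $L$ is a well-defined random variable even if the detectors do not reveal it. For ideal counters it is the total count.

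## 2.3 Degrees of coherence

Given $\alpha$ and $r$, the output photon number is Poissonian with mean $W=|C\alpha|^2$. Its overall mean, degrees of coherence and Fano factor are

$$\mu=\mathbb E W,\qquad g^{(k)}=\frac{\mathbb E W^k}{\mu^k},\qquad F=1+\mu\,(g^{(2)}-1).\tag{2.3}$$

We assume $\mu>0$. These averages, and $\bar L=\mathbb EL$, are taken over all accepted runs together.

# Chapter 3. Limits to the modification of quantum statistics

In this chapter, we find the smallest fluctuations that any protocol can produce from a thermal source.

## 3.1 Introduction

A field of $\nu$ independent, equally bright thermal modes has degrees of coherence

$$G_k(\nu)=\prod_{j=1}^{k-1}\Big(1+\frac j\nu\Big).\tag{3.1}$$

Subtracting $L$ photons from the whole field replaces $\nu$ by $\nu+L$ [5]. We first ask whether phase-sensitive, collective or adaptive detection can make better use of each photon.

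## 3.2 Results and discussion

It cannot. *For every protocol and every integer $k\ge2$,*

$$g^{(k)}\ge G_k(d+\bar L),\qquad\text{and in particular}\qquad g^{(2)}\ge1+\frac1{d+\bar L}.\tag{3.2}$$

This is proved in Appendices A.1 and A.2. Both values in Ref. [2] are cases of equality. The double slit has $d=2$ and $L=0$, while plasmon subtraction has $d=1$.

We next fix the source and the success probability. Define the increasing function

$$H(n)=G_k(d+n)^{-1/(k-1)}.$$

Let $\langle H\rangle_p$ be the mean of $H(N)$ over the upper tail of probability $p$ of the distribution of $N$, splitting the boundary value if necessary. *Among all protocols accepted with probability at least $p>0$,*

$$\inf g^{(k)}=\langle H\rangle_p^{-(k-1)}.\tag{3.3}$$

Appendix A.3 proves the bound and gives a one-round protocol that approaches it. The protocol taps most of the light, measures its photon number, and estimates its mode. It then selects the corresponding mode of the remaining light and attenuates it according to the count. For $K=1$, the detector is an ordinary photon-number-resolving (PNR) detector.

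For a deterministic single-mode output, Eq. (3.3) becomes

$$\frac1{\inf g^{(2)}}=\mathbb E\,\frac{N+1}{N+2}.\tag{3.4}$$

For one and for two thermal modes of occupation $\bar n$, the right side sums to

$$\frac{(1+\bar n)[\bar n-\ln(1+\bar n)]}{\bar n^2}\qquad\text{and}\qquad 1-\frac{\bar n-\ln(1+\bar n)}{\bar n^2},$$

respectively. One mode with $\bar n=3.75$, a value used in Ref. [2], therefore allows $g^{(2)}\approx1.35$ without discarding any run. Two modes with $\bar n=8$, as in Ref. [7], allow $g^{(2)}\approx1.10$.

## 3.3 Summary

Each detected photon is worth at most one additional thermal mode, and Eq. (3.3) gives the exact optimum for a given source. The protocol that approaches this optimum has a dim output. We therefore turn to the amount of light that can be kept.

# Chapter 4. Deterministic conversion of thermal light into a single bright mode

In this chapter, we show that nearly coherent statistics are compatible with unit success probability and with an output that grows in proportion to the source.

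## 4.1 Introduction

A nanoscale sensor accepts only a few modes, whereas natural light occupies many. The passive brightness theorem states that $d$ output modes carry at most $n_1+\dots+n_d$ photons on average [10,11]. Every further input mode thus costs its full occupation. We determine how much feedback reduces this cost.

## 4.2 Results and discussion

Let each detector have efficiency $q\in(0,1]$, modeled as loss in front of an arbitrary measurement. Define

$$f(n)=\frac{\ln(1+qn)}q,\qquad \Lambda=\sum_{i=1}^Kf(n_i).$$

*Every deterministic protocol satisfies*

$$\mu\le\bar N-\sum_{i>d}f(n_i).\tag{4.1}$$

The proof is in Appendix B.1. The passive theorem is recovered as $q\to0$. With ideal detectors, the cost of a mode falls from $n_i$ to $\ln(1+n_i)$.

Our first protocol nearly attains this bound. It keeps a running estimate of the field amplitude and weakly taps only the modes orthogonal to that estimate. The tapped light is measured by heterodyne detection, and the estimate is updated. At the end, the mode of the estimate is sent to the output.

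*For every $\delta\in(0,1)$, this protocol uses at most $(1+\delta n_1)/\delta^2$ rounds and deterministically delivers one mode with*

$$\mu\ge\mu_\delta:=\bar N-\Lambda-\delta(1+n_1)\Lambda.\tag{4.2}$$

*If $\mu_0:=\mu_\delta-n_1>0$, adding a final record-dependent attenuator gives*

$$\mathbb E(W-\mu_0)^2\le8n_1\,[\bar N-\Lambda+f(n_1)].\tag{4.3}$$

Both statements are proved in Appendix B.2. As $\delta\to0$, Eqs. (4.1) and (4.2) fix the optimal single-mode brightness to within $f(n_1)$ photons, for any $K$. For two modes with $\bar n=8$ and $q=1$, the optimal gain in occupation lies between 45% and 73%.

Now take $K$ modes of equal occupation $\bar n$, and set $\delta=K^{-1/2}$. As $K\to\infty$, Eq. (4.3) gives $\mu=\mu_0+O(\sqrt K)$, and therefore

$$\boxed{\ \frac\mu{\bar N}\to\eta_*=1-\frac{\ln(1+q\bar n)}{q\bar n},\qquad F\le1+8\bar n+o(1),\qquad g^{(2)}=1+O(1/K).\ }\tag{4.4}$$

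Equation (4.1) rules out a larger limiting efficiency. Equation (3.2) gives $g^{(2)}\ge1+1/(1+K\bar n)$, which rules out a faster rate. One protocol therefore attains both limits. For weak sources with $\bar n\ll1$, the efficiency is about $q\bar n/2$ and the Fano factor is close to one.

Heterodyne detection needs a reference laser, so we also ask what PNR detection alone can do. The benchmark follows from Eq. (3.2) and the conservation law $\mu+\bar L\le\bar N$. Every deterministic protocol obeys

$$F\ge\frac{\bar N+d}{\bar N+d-\mu}.\tag{4.5}$$

At efficiency $\eta=\mu/\bar N$, this tends to $1/(1-\eta)$ for large $\bar N$.

Our second protocol merges beams in pairs, using counts from a small tap to choose each beam splitter. A last counter and attenuator stabilize the intensity. *For every $\bar n>0$, there are an integer $b$ and a constant $\eta_c>0$ with the following property. For each $\eta\in(0,\eta_c)$, passive networks and ideal PNR detectors deterministically convert $K=b\,2^J$ thermal modes of occupation $\bar n$ into one mode with*

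$$\lim_{J\to\infty}\frac\mu{\bar N}=\eta,\qquad\limsup_{J\to\infty}F\le\frac1{1-\eta/\eta_c}.\tag{4.6}$$

*For $\bar n>225$, one may take $b=1$ and $\eta_c=1-15/\sqrt{\bar n}$.*

This is proved in Appendix B.3. Counting alone thus gives $g^{(2)}=1+O(1/K)$ at any source brightness. For bright sources, it approaches the whole curve $F=1/(1-\eta)$. For weak sources, our construction needs a very large $b$ and gives a very small $\eta_c$.

These results also bound the signal-to-noise ratio (SNR) used in Ref. [2], the mean photon number divided by its standard deviation. Equation (3.2) gives

$$\mathrm{SNR}^{-2}\ge\frac1\mu+\frac1{d+\bar L}.\tag{4.7}$$

The subtraction formula in Chapter 5 of Ref. [2] attains equality on its rare accepted runs. For deterministic protocols, Eq. (4.7) implies $\mathrm{SNR}^2\le(\bar N+d)/4$. Choosing $\eta=\eta_c/2$ in Eq. (4.6) gives $\mathrm{SNR}^2\ge[\eta_c/4-o(1)]\bar N$ in a single mode. A single thermal mode, by comparison, has $\mathrm{SNR}<1$.

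## 4.3 Summary

Feedback converts multimode thermal light into one bright mode with $g^{(2)}\to1$, without post-selection. Heterodyne detection reaches the optimal limiting efficiency at every occupation. PNR detection approaches the optimal trade-off between efficiency and noise for bright sources.

# Chapter 5. Conclusion

Chapter 3 gave the exact limits to the reduction of thermal fluctuations by passive networks and measurement. Chapter 4 showed that a many-mode source removes the need for rare heralding events, and it identified the unavoidable cost in light.

The bounds hold for arbitrary losses and so apply directly to plasmonic devices. The protocols assume lossless, phase-stable, reconfigurable networks, with enough delay for feedback. Loss after the single-mode output, such as propagation through a plasmonic sensor, leaves every $g^{(k)}$ unchanged. Our efficiencies count source photons only and exclude the energy used by the detectors and controller. All outputs have a nonnegative $P$ function, so none has sub-Poissonian statistics. The exact trade-off between efficiency and noise at finite $\bar n$ remains open.

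# Appendix A. Supplementary information for Chapter 3

In this appendix, we describe the field conditioned on an arbitrary record, and then derive Eqs. (3.2) and (3.3).

## A.1 The conditional field

Fix a record $r$ with $p(r)>0$, and define

$$\Sigma=(\Gamma^{-1}+M^\dagger M)^{-1},\qquad z=\Sigma^{-1/2}\alpha.$$

We show that there is a $K$-mode density matrix $\hat\sigma$ with two properties:

1. Given $r$, the density of $z$ is the Husimi function $\pi^{-K}\langle z|\hat\sigma|z\rangle$.
2. The total photon number of $\hat\sigma$ has the distribution of $L$ given $r$.

Write $|z)=e^{|z|^2/2}|z\rangle$ and $B=M\Sigma^{1/2}$. Let $\hat B$ act as $B^{\otimes l}$ on the $l$-photon sector, so that $\hat B|z)=|Bz)$. Since

$$B^\dagger B=1-\Sigma^{1/2}\Gamma^{-1}\Sigma^{1/2}<1,$$

the trace $\operatorname{Tr}\hat B^\dagger\hat B=1/\det(1-B^\dagger B)$ is finite.

Put $c=\det\Sigma/\det\Gamma$. By Eqs. (2.1) and (2.2), the joint density of $r$ and $z$ is

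$$c\,\pi^{-K}e^{-|z|^2}(Bz|\hat E|Bz)=c\,\pi^{-K}\langle z|\hat B^\dagger\hat E\hat B|z\rangle.$$

Property 1 follows with $\hat\sigma=c\,\hat B^\dagger\hat E\hat B/p(r)$.

The same change of variables, together with completeness of the coherent states, gives

$$\hat\rho_M:=\int P(\alpha)\,|M\alpha\rangle\langle M\alpha|\,d^{2K}\alpha=c\,\hat B\hat B^\dagger.$$

For the fixed record, the network with its loss modes is a fixed number-conserving unitary. Let $\hat\omega$ be the state it produces, and let $\hat\Pi_l$ project onto $l$ photons. The joint probability of $r$, of $u$ undetected photons, and of $N=l+u$ is $\operatorname{Tr}[\hat\omega(\hat\Pi_l\hat E\otimes\hat\Pi_u)]$. Summing over $u$ and using $\hat\Pi_l\hat B=\hat B\hat\Pi_l$, we obtain

$$p(r,L=l)=\operatorname{Tr}(\hat\rho_M\hat\Pi_l\hat E)=p(r)\operatorname{Tr}(\hat\sigma\hat\Pi_l).$$

This is property 2.

Moments of a Husimi function are antinormally ordered. Hence $\mathbb E[z_iz_j^*|r]=\delta_{ij}+\operatorname{Tr}(\hat\sigma\hat a_j^\dagger\hat a_i)$, where the second term is a positive semidefinite matrix. It follows that

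$$\mathbb E[\alpha\alpha^\dagger|r]\ge\Sigma.\tag{A.1}$$

The same argument applies to the partial record after any round.

## A.2 Derivation of Eq. (3.2)

Given $r$, the intensity $W$ is a nonnegative quadratic form in $z$ of rank at most $d$. In its eigenbasis,

$$W=\sum_{i\le d}a_i|z_i|^2,\qquad a_i\ge0.$$

Integrating the Husimi function over the phases of the $z_i$ leaves only the Fock diagonal of $\hat\sigma$ in this basis. The moduli can therefore be generated in two steps. First draw $\mathbf l=(l_1,\dots,l_K)$ with probability $\langle\mathbf l|\hat\sigma|\mathbf l\rangle$. Then, independently for each $i$, let $|z_i|^2$ be a sum of $l_i+1$ independent exponential variables of unit mean.

Set $\nu=d+\sum_il_i$. By property 2, $(r,\nu)$ is distributed as $(r,d+L)$. Given $r$ and $\mathbf l$, we can write

$$W=\sum_{s=1}^{\nu}w_se_s,$$

with independent unit exponentials $e_s$ and weights $w_s\ge0$, some of which may vanish. Let $u=\sum_sw_s$, so that $\mathbb Eu=\mu$.

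Permuting the weights does not change the distribution of $W$. Averaging over permutations and using the convexity of $x^k$ gives

$$\mathbb E[W^k|r,\mathbf l]\ge u^k\,\mathbb E\Big(\frac1\nu\sum_se_s\Big)^k=u^kG_k(\nu).\tag{A.2}$$

The function $u^kG_k(\nu)$ is a positive combination of the terms $u^k\nu^{-j}$ with $0\le j\le k-1$. The Hessian of each term has nonnegative diagonal entries and determinant

$$kj(k-1-j)\,u^{2k-2}\nu^{-2j-2}\ge0.$$

The function is thus jointly convex. Jensen's inequality over the accepted runs yields $\mathbb EW^k\ge\mu^kG_k(d+\bar L)$, which is Eq. (3.2).

## A.3 Derivation of Eq. (3.3)

Hölder's inequality gives

$$\mu^k=(\mathbb Eu)^k\le\mathbb E[u^kG_k(\nu)]\;\big(\mathbb EH(L)\big)^{k-1}.$$

With Eq. (A.2), this implies $g^{(k)}\ge(\mathbb EH(L))^{-(k-1)}$. Since $L\le N$, we have $H(L)\le H(N)$. The mean of $H(N)$ on an event of probability at least $p$ is at most $\langle H\rangle_p$. This proves the lower bound.

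To approach it, tap a fraction $1-T$ of every mode. Measure the tapped light with the effects

$$\hat E_{l,v}=\binom{l+K-1}{l}|l;v\rangle\langle l;v|.$$

Here $|l;v\rangle$ has $l$ photons in the mode $v$, and $v$ ranges over the unit sphere of $\mathbb C^K$ with the uniform probability measure. By Schur's lemma, the integral over $v$ is $\hat\Pi_l$, so the measurement is complete. It is the covariant measurement of quantum state estimation [12].

Now $B=\sqrt{1-T}\,\Sigma^{1/2}$, and $\hat\sigma$ has $l$ photons in the unit mode $v'\propto\Sigma^{1/2}v$. Choose a $d\times K$ matrix $R$ with orthonormal rows, the first of which is $v'^\dagger$. Set

$$C=\sqrt{\frac{\kappa H(l)}{d+l}}\;R\,\Sigma^{-1/2},\qquad\kappa=\frac T{\|\Sigma^{-1}\|}.$$

Since $H\le1$, we have $\|C\|^2\le T$. A passive network acting on the untapped light therefore realizes $C$.

Given the outcome, $|Rz|^2$ is a sum of $d+l$ independent unit exponentials. Thus $W$ has conditional mean $\kappa H(l)$ and conditional $k$th moment

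$$\kappa^kH(l)^kG_k(d+l)=\kappa^kH(l).$$

Accepting the upper tail of probability $p$ of the count gives $g^{(k)}=(\mathbb EH(L))^{-(k-1)}$ exactly. As $T\to0$, the distribution of $L$ converges in total variation to that of $N$. Since $H$ is bounded, Eq. (3.3) follows.

# Appendix B. Supplementary information for Chapter 4

In this appendix, we derive the brightness bound and analyze the two protocols.

## B.1 Derivation of the brightness bound

Send all light that is lost or discarded to additional detectors of efficiency $q$ with a single, trivial outcome. This does not change the protocol.

Let $D_j\alpha$ be the amplitude removed in round $j$. The matrix $D_j$ depends only on earlier outcomes, and $\sum_jD_j^\dagger D_j=1-C^\dagger C$. The matrices of Appendix A.1 obey

$$\Sigma_0=\Gamma,\qquad\Sigma_j^{-1}=\Sigma_{j-1}^{-1}+qD_j^\dagger D_j.$$

Use Eq. (A.1) and the inequality $\operatorname{Tr}X\ge\ln\det(1+X)$ for $X\ge0$. Then

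$$q\,\mathbb E\big[|D_j\alpha|^2\,\big|\,\text{past}\big]\ge\ln\det(1+qD_j\Sigma_{j-1}D_j^\dagger)=\ln\frac{\det\Sigma_{j-1}}{\det\Sigma_j}.\tag{B.1}$$

The right side telescopes, as in the theory of sequential regression [13]. Summing over rounds gives

$$q(\bar N-\mu)\ge\mathbb E\ln\det\big(1+q\Gamma-q\Gamma^{1/2}C^\dagger C\,\Gamma^{1/2}\big).$$

The matrix in the determinant is at least $1$, because $C^\dagger C\le1$. It also differs from $1+q\Gamma$ by a matrix of rank at most $d$. By Weyl's inequalities, its $i$th largest eigenvalue is at least $1+qn_{i+d}$ for $i\le K-d$. Its determinant is therefore at least $\prod_{i>d}(1+qn_i)$, which proves Eq. (4.1).

## B.2 The heterodyne protocol

**Update rule.** Let $x$ be the amplitude of the $K$ modes still in the device. Heterodyne detection returns the detected amplitude plus independent circular Gaussian noise of unit variance. Given the record, $x$ is therefore circular Gaussian, with a mean $m$ and a covariance $V$. Initially $m=0$ and $V=\Gamma$. The update is a Kalman filter, a tool used for classical demons in Ref. [14].

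Put $e=m/|m|$, or any unit vector if $m=0$, and let $Q=1-ee^\dagger$. If $\operatorname{Tr}(QV)\le\delta\Lambda$, stop and output the mode $e$. Otherwise, tap the amplitude $\sqrt\delta\,Qx$ and measure it. The remaining amplitude is $Sx$, where

$$S=ee^\dagger+\sqrt{1-\delta}\,Q.$$

Since $Sm=m$, Gaussian conditioning gives

$$m'=m+\xi,\qquad V'+\Xi=SVS.\tag{B.2}$$

Given the past, $\xi$ is a centered circular Gaussian vector with covariance $\Xi$, and both $\Xi$ and $V'$ are fixed. By induction, $V\le n_1$ in every round.

**Brightness.** Since $Qm=0$, the conditional mean number of tapped photons is $\ell=\delta\operatorname{Tr}(QV)$. In this protocol $\Sigma_j$ is the conditional covariance of $\alpha$, so $D_j\Sigma_{j-1}D_j^\dagger=\delta\,QVQ$. Using $\ln(1+y)\ge y/(1+y)$, we find

$$\ln\frac{\det\Sigma_{j-1}}{\det\Sigma_j}=\ln\det(1+q\delta\,QVQ)\ge\frac{q\ell_j}{1+\delta n_1}.$$

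Because $\sum_jD_j^\dagger D_j\le1$, the left sides sum to at most $\ln\det(1+q\Gamma)=q\Lambda$. Hence, for every record,

$$\sum_j\ell_j\le(1+\delta n_1)\Lambda.\tag{B.3}$$

Each executed round has $\ell_j>\delta^2\Lambda$, which gives the stated bound on the number of rounds. The modes discarded at the end contain at most $\delta\Lambda$ photons on average. Subtracting both losses from $\bar N$ proves Eq. (4.2).

**Fluctuations.** Let $A=\sum_j\operatorname{Tr}\Xi_j$. The trace of Eq. (B.2) reads $\operatorname{Tr}\Xi=\operatorname{Tr}V-\operatorname{Tr}V'-\ell$. The final covariance has trace at most $\delta\Lambda+n_1$. Together with Eq. (B.3), this gives $A\ge\mu_0$ for every record.

Now define

$$Z=|m_{\rm end}|^2-A=\sum_j\big(2\operatorname{Re}\,m_{j-1}^\dagger\xi_j+|\xi_j|^2-\operatorname{Tr}\Xi_j\big).$$

Each summand has conditional mean zero and conditional variance $2m^\dagger\Xi m+\operatorname{Tr}\Xi^2$. To control the first term, note from Eq. (B.2) that

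$$\mathbb E[m'^\dagger V'm'\,|\,\text{past}]=m^\dagger Vm-m^\dagger\Xi m+\operatorname{Tr}(V'\Xi).$$

The quantity $m^\dagger Vm$ starts at zero and is nonnegative. Summing over rounds therefore gives $\mathbb E\sum m^\dagger\Xi m\le\mathbb E\sum\operatorname{Tr}(V'\Xi)$. Since $2V'+\Xi\le2n_1$,

$$\mathbb EZ^2\le\mathbb E\sum\operatorname{Tr}[(2V'+\Xi)\Xi]\le2n_1\mathbb EA.$$

Write $U=\bar N-\Lambda+f(n_1)$. Equation (4.1) implies $\mathbb EA=\mathbb E|m_{\rm end}|^2\le U$, so $\mathbb EZ^2\le2n_1U$.

Attenuate the output so that its squared conditional mean amplitude is $X=\min(|m_{\rm end}|^2,\mu_0)$. Since $A\ge\mu_0$, we have $|X-\mu_0|\le|Z|$. The output amplitude is conditionally Gaussian with some variance $v\le n_1$. Hence

$$\mathbb E[(W-X)^2|r]=2Xv+2v^2\le2n_1(\mu_0+n_1)\le2n_1U.$$

The triangle inequality in mean square now gives $\mathbb E(W-\mu_0)^2\le8n_1U$, which is Eq. (4.3).

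## B.3 The PNR protocol

This protocol uses three familiar ingredients: measurement of a small tap [8], coherent beam combining [15], and intensity feed-forward [16]. All constants below are independent of $J$.

**Preparation.** We need $2^J$ independent, identically distributed beams whose intensities have mean $w>225$ and a finite fourth moment. If $\bar n>225$, the source modes themselves suffice, with $b=1$ and $w=\bar n$.

Otherwise, divide the source into blocks of $b$ modes. Count half of the light in each mode, and keep the mode with the largest count in each block. After a count $l$, the remaining mean intensity is $(l+1)\bar n/(2+\bar n)$. The counts are independent geometric variables, so their expected maximum diverges with $b$. Thus $w>225$ for some finite $b$. The fourth moment is finite because the intensity cannot exceed that of the whole block.

Set $w_*=w-15\sqrt w$ and $\eta_c=w_*/(b\bar n)$.

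**Merging two beams.** Let $x\in\mathbb C^2$ be their amplitude and $I=|x|^2$. The Stokes vector $\mathbf s$ has components $x^\dagger\sigma_ax$, where $\sigma_a$ are the Pauli matrices, and $|\mathbf s|=I$.

Tap a fraction $\tau$ and split it into three equal parts. Count each part in the eigenbasis of one Pauli matrix. The count difference $\Delta_a$ has mean $\tau s_a/3$ and variance $\tau I/3$. The estimate $\tilde{\mathbf s}=3\boldsymbol\Delta/\tau$ therefore satisfies

$$\mathbb E\big[|\tilde{\mathbf s}-\mathbf s|^2\,\big|\,x\big]=9I/\tau.$$

Keep the mode with Bloch vector $\mathbf u=\tilde{\mathbf s}/|\tilde{\mathbf s}|$, chosen arbitrarily if $\tilde{\mathbf s}=0$. Its intensity is $(1-\tau)(I+\mathbf s\cdot\mathbf u)/2$. We have

$$\frac{I-\mathbf s\cdot\mathbf u}2=\frac I4\Big|\mathbf u-\frac{\mathbf s}I\Big|^2,\qquad\Big|\mathbf u-\frac{\mathbf s}I\Big|\le\frac{2|\tilde{\mathbf s}-\mathbf s|}I.$$

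The intensity $Y$ lost in the merger thus obeys

$$0\le Y\le\tau I+\min\big(I,\ |\tilde{\mathbf s}-\mathbf s|^2/I\big).$$

Writing $\|Y\|_4=(\mathbb EY^4)^{1/4}$, we obtain

$$\mathbb EY\le\tau\,\mathbb EI+9/\tau,\qquad\|Y\|_4\le\tau\|I\|_4+c_0/\tau,\tag{B.4}$$

with an absolute constant $c_0$. To check the second bound, note that the minimum is at most $1/\tau$ when $\tau I\le1$. When $\tau I>1$, every cumulant of $\Delta_a$ has modulus at most $\tau I/3$. Its eighth central moment is then $O((\tau I)^4)$, so $\mathbb E[|\tilde{\mathbf s}-\mathbf s|^8/I^4\,|\,x]=O(\tau^{-4})$.

**Merging all beams.** Arrange the mergers in a binary tree. Level $j=1,\dots,J$ contains $2^{J-j}$ independent mergers. Each has $\mathbb EI\le2^jw$ and $\|I\|_4=O(2^j)$. Choosing $\tau_j=3/\sqrt{2^jw}$ in Eq. (B.4) gives

$$\mathbb EY\le6\sqrt{2^jw},\qquad\|Y\|_4=O(2^{j/2}).$$

The final intensity $I_*$ is the sum of the initial intensities minus all the losses. Since $6\sum_{j\ge1}2^{-j/2}<14.5$,

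$$\mathbb EI_*\ge2^J(w-14.5\sqrt w).$$

A sum of $n$ independent centered variables, each of fourth norm at most $a$, has fourth moment at most $3n^2a^4$. The initial beams and each of the $J$ levels therefore contribute $O(2^{J/2})$ to $\|I_*-\mathbb EI_*\|_4$. The triangle inequality and Markov's inequality give

$$\Pr(I_*<2^Jw_*)=O(J^4\,4^{-J}).\tag{B.5}$$

**Stabilizing the intensity.** Put $t=1-\eta/\eta_c$ and $\mu_1=(1-t)2^Jw_*=\eta\bar N$. Tap a fraction $t$ and record the count $l$, which is Poissonian with mean $\lambda=tI_*$. Attenuate the remaining intensity by the factor $\min\{1,\,t\mu_1/[(1-t)(l+1)]\}$. Then

$$W=\min\Big\{(1-t)I_*,\ \frac{\mu_1\lambda}{l+1}\Big\}.$$

Let $(y)_k=y(y+1)\cdots(y+k-1)$. Summing the Poisson series gives $\mathbb E[\lambda/(l+1)]=1-e^{-\lambda}$ and $\mathbb E[1/(l+1)_k]\le\lambda^{-k}$. In addition,

$$\frac1{(l+1)^2}\le\frac1{(l+1)_2}+\frac1{(l+1)_3}+\frac8{(l+1)_4}.$$

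Consequently, for fixed $\lambda$,

$$\mathbb E\Big(\frac\lambda{l+1}-1\Big)^2\le\frac1\lambda+\frac8{\lambda^2}+2e^{-\lambda}.\tag{B.6}$$

If $I_*\ge2^Jw_*$, then $\lambda\ge t\mu_1/(1-t)$ and $|W-\mu_1|\le\mu_1|\lambda/(l+1)-1|$. Otherwise, $0\le W<\mu_1$. Combining Eqs. (B.5) and (B.6) yields

$$\mathbb E(W-\mu_1)^2\le\frac{1-t}t\,\mu_1+O(J^4).$$

Since $\mu_1$ is proportional to $2^J$, we conclude that $\mu/\mu_1\to1$ and $F=1+\operatorname{Var}(W)/\mu\le1/t+o(1)$. This is Eq. (4.6).
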